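\documentclass[aps,amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ax}{\boldsymbol{\mathsf{a}}}
\newcommand{\vv}{\boldsymbol{\mathsf{v}}}
\newcommand{\La}{L_{\mathsf{a}}}
\newcommand{\dd}{\text{d}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\Tt}{\tilde{\boldsymbol{T}}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\x}{\boldsymbol{x}}
\begin{document}

\title{Gravitational precession of a cosmic string loop captured by a rotating black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the secular evolution of a Nambu-Goto loop of length $L$ attached to a Kerr black hole of mass $M\ll L$ and spin parameter $a$, using matched asymptotic expansions. The auxiliary curve equation proposed by Xing et al.\ and tested numerically by Deng et al.\ turns out to be incomplete at leading order. The long-range field of the hole adds a nonlocal term, given here in closed form, which is at least of the order of the rotational drag. This term conserves energy and angular momentum but makes the loop precess, so the error from omitting it stays finite as $L/M\to\infty$. We find the precession frequencies of all modes of a rotating double-line, and the horizon friction for arbitrary spin and inclination. In the corrected equation, double-lines with $L\le4\pi M^3/a^2$ have no superradiant instability at any inclination.
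\end{abstract}

\maketitle

\section{Introduction}

Cosmic strings \cite{VS} can be caught by black holes. Such captures are expected for both supermassive and primordial holes \cite{Xing,VLG}, and an attached string then exchanges energy and angular momentum with the hole. Most exact results concern symmetric configurations. Stationary strings in Kerr spacetime were found in ref.~\cite{FSZH}, and those entering the ergoregion were classified in ref.~\cite{FHL}. Rigidly rotating strings were studied in refs.~\cite{FHD,KIT,Igata}. More recently, ref.~\cite{YT} followed numerically the approach of an equatorial string to the stationary state.

For a general loop much larger than the hole, the available description is that of Xing, Levin, Gruzinov and Vilenkin \cite{Xing}. They treat the loop as a pinned string in flat space, encode its motion in a closed auxiliary curve, and let the torque from the hole deform this curve. Deng, Gruzinov, Levin and Vilenkin \cite{Deng} compared the model with simulations in Kerr spacetime. The string length was reproduced well, especially near the equatorial plane, but the shapes drifted apart. They left open whether the model becomes accurate for long loops at large spin, and how horizon friction depends on the spin.

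Here we answer both questions by deriving the evolution from the Nambu-Goto action. The main result is eq.~(\ref{main}), the complete equation at leading order in $M/L$. It contains a term absent from refs.~\cite{Xing,Deng}, and it shows that the earlier model does not become exact for long loops at any spin. The friction coefficient is given by eq.~(\ref{beta}). These results come from a systematic expansion in $M/L$; we do not give rigorous bounds on its remainder. The inequality (\ref{K}) and the stability bound (\ref{bound}) are proved for the functional and the linear system stated.

Sec.~\ref{aux} introduces the auxiliary curve and states the corrected equation. Sec.~\ref{der} contains the derivation and its consequences, sec.~\ref{sr} treats superradiance, and sec.~\ref{con} concludes. The appendices give two supporting calculations and a check against an exact solution in Kerr spacetime. Units are such that $G=c=1$.

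\section{Auxiliary curve}\label{aux}

\subsection{Pinned loop}

A flat-space loop of tension $\mu$ and energy $\mu L$, with both ends fixed at the origin, moves as \cite{Xing}
\beq
\bs X(\sigma,t)=\tfrac12\left[\ax(\sigma-t)-\ax(-\sigma-t)\right],\qquad 0\le\sigma\le L. \label{X}
\eeq
The auxiliary curve $\ax(\zeta)$ is closed, has length $\La=2L$, and has unit tangent $\T=\ax'$. The two ends leave the origin in the directions $\n_1=\T(-t)$ and $\n_2=-\T(L-t)$. The angular momentum of the loop is $-\frac{\mu}{4}\oint\ax\times\ax'\,\dd\zeta$. A circular curve describes a straight, folded, rotating string, called a double-line.

Let $\bs J$ be the angular momentum of the hole, and define
\beq
\bs s=\bs J/M=a\hat{\bs z},\qquad \chi=|a|/M<1,\qquad \epsilon=M/L .
\eeq
In refs.~\cite{Xing,Deng} the curve moves with velocity
\beq
\vv_0=\frac{4}{\La}\left(\bs s\times\ax'+4M^2\ax''\right). \label{old}
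\eeq
The first term is the rotational drag, of order $\chi\epsilon$. The second is the horizon friction, of order $\epsilon^2$.

\subsection{Corrected equation}

Eq.~(\ref{old}) ignores the gravitational potential along the loop. This potential is of order $\epsilon$, so its effect has to be computed along with the drag.

For two points on the curve, write
\beq
\bs d=\ax(\zeta)-\ax(\eta),\qquad D=|\bs d|,\qquad \T=\T(\zeta),\qquad\Tt=\T(\eta).
\eeq
We shall show that
\beq
\boxed{\;\vv=\frac{4}{\La}\left(\bs s\times\ax'+\frac M2\int^\zeta\bs F\,\dd\zeta\right)+\mathcal O(\epsilon^2),\;} \label{main}
\eeq
where
\beq
\bs F(\zeta)=\oint\frac{|\T-\Tt|^2}{D^3}\,\bs d\;\dd\eta+2\frac{\dd}{\dd\zeta}\oint\frac{\T-\Tt}{D}\,\dd\eta . \label{F}
\eeq
Both integrands are bounded, so no cutoff is needed. The integration constant in eq.~(\ref{main}) translates the curve and has no effect on the string. Error terms are always understood up to powers of $\ln\epsilon$.

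We assume a test string that varies only on scales of order $L$, apart from its quasi-stationary bending near the hole. We also assume that the auxiliary curve stays away from self-intersection, which means that only the two ends of the string come close to the hole. As in ref.~\cite{Deng}, reconnections are ignored.

\section{Deriving the string-black hole interaction}\label{der}

We solve the string equations separately for $r\ll L$ and $r\gg M$, and match the solutions where both conditions hold.

\subsection{String near the black hole}\label{near}

In ingoing Kerr coordinates $(\tau,r,\theta,\tilde\phi)$, with $\n$ the unit vector of polar angles $(\theta,\tilde\phi)$, the metric is
\beq
\dd s^2=-\frac{\Delta_b}{\Sigma}(\dd\tau-A)^2+2(\dd\tau-A)(\dd r-A)+\Sigma\,\dd\n^2 .
\eeq
Here $A=\bs s\cdot(\n\times\dd\n)=a\sin^2\theta\,\dd\tilde\phi$ and
\beq
b=\bs s\cdot\n,\qquad\Sigma=r^2+b^2,\qquad\Delta_b=r^2-2Mr+b^2 .
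\eeq
The ergosurface is at $r_E=M+\sqrt{M^2-b^2}$, where $\Delta_b=0$ and $\Sigma=2Mr_E$.

We describe one end of the string by $\n(\tau,r)$. Let $\n_\tau,\n_r$ be its derivatives and $A_\tau,A_r$ the corresponding components of $A$. Up to terms cubic in derivatives, the Lagrangian $\mathcal L=-\mu\sqrt{-\gamma}$ is given by
\beq
\sqrt{-\gamma}=1-A_\tau-A_r+\Sigma\,\n_\tau\cdot\n_r+\tfrac12\Delta_b\,\n_r^2 . \label{Lnear}
\eeq

At zeroth order in $\epsilon$ the string is stationary. By the theorem of ref.~\cite{FHL}, a stationary worldsheet that is timelike and regular across the ergosurface is generated by a principal null geodesic. Regularity on the future horizon selects the ingoing one, $\n=\text{const}$. In Boyer-Lindquist coordinates this has constant $\theta$ and $\phi=\phi_0+a/r+\dots$. In the quasi-isotropic Cartesian coordinates used in ref.~\cite{Deng}, with $\bar r=|\x|=r-M+\mathcal O(M^2/r)$, it becomes
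\beq
\x=\bar r\,\n+\bs s\times\n+\mathcal O(M^2/\bar r). \label{line}
\eeq
Seen from afar, the string is a straight line that misses the origin by $\bs s\times\n$.

At the next order put $\n=\n_E(\tau)+\psi$, where $\psi=\mathcal O(\epsilon)$ vanishes at $r_E$. We treat vectors tangent to the sphere as complex numbers, with $i$ acting as $\n\times$. Up to a total derivative,
\beq
\delta A_\tau=-2b\;\delta\n\cdot(\n\times\n_\tau), \label{dA}
\eeq
and similarly for $A_r$. Each $\tau$ derivative costs a factor $\epsilon$, so eq.~(\ref{Lnear}) gives
\beq
\partial_r(\Delta_b\,\partial_r\psi)-2ib\,\partial_r\psi=-2(r-ib)\,\dot\n_E .
\eeq
Substituting $\psi=-(r-r_E+g)\,\dot\n_E$ and integrating from $r_E$, we get
\beq
\Delta_b\,\partial_rg-2ib\,g=2M(r-r_E).
\eeq
In terms of
\beq
Z=\frac{r-r_E}{r+r_E-2M},\qquad\alpha=\frac{b}{\sqrt{M^2-b^2}},
\eeq
this reads $Z\partial_Zg-i\alpha g=2MZ/(1-Z)$. The regular solution that vanishes at $r_E$ is
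\beq
g=2M\sum_{j=1}^\infty\frac{Z^j}{j-i\alpha}.
\eeq
At large $r$ we have $\text{Re}\,g\to2M\ln r+\text{const}$ and
\beq
\text{Im}\,g\to g_\infty=M\left(\pi\coth\pi\alpha-\alpha^{-1}\right).
\eeq

Since $\tau\to t+r+2M\ln r+\text{const}$, the growing terms of $\psi$ cancel when the string is viewed at fixed $t$. Its asymptotic direction is therefore
\beq
\n=\n_E-g_\infty\,\n_E\times\dot\n_E+C\dot\n_E, \label{ninf}
\eeq
with a real coefficient $C=\mathcal O(M)$. With this $\n$, the motion changes the offset in eq.~(\ref{line}) only by $\mathcal O(M^2/L)$.

\subsection{String far from the black hole}

For $\bar r\gg M$ the metric is $-(1-2U)\dd t^2+(1+2U)\dd\x^2$, with $U=M/|\x|$. The spin first appears at order $M^2/\bar r^2$. To first order in $U$,
\beq
\sqrt{-\gamma}=\sqrt{\x'^2-(1+4U)\left[\dot\x^2\x'^2-(\dot\x\cdot\x')^2\right]} .
\eeq
The field thus increases the inertia of the string and leaves its tension unchanged. In particular a static string feels no force at this order, as noted in ref.~\cite{DF}.

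In the gauge $\dot\x\cdot\x'=0$ the energy flux along the string vanishes. We can then choose $\sigma$ so that the Killing energy is $\mu\,\dd\sigma$, which means $(1+4U)\dot\x^2+\x'^2=1$. The equation of motion becomes
\beq
\ddot\x-\x''=\bs f,\qquad\bs f=2\dot\x^2\nabla U-4\,\partial_t(U\dot\x). \label{wave}
\eeq

To first order we evaluate $\bs f$ on the solution (\ref{X}). With $\zeta=\sigma-t$ and $\eta=-\sigma-t$ we have $\bs X=\bs d/2$, $\dot{\bs X}=-(\T-\Tt)/2$ and $\partial_t=-(\partial_\zeta+\partial_\eta)$. Hence
\beq
\bs f=-2M\frac{|\T-\Tt|^2}{D^3}\,\bs d-4M(\partial_\zeta+\partial_\eta)\frac{\T-\Tt}{D}. \label{f}
\eeq
This force stays bounded at the ends, because $\dot{\bs X}$ vanishes there linearly. The first-order solution can therefore be continued to $\sigma=0$ and $\sigma=L$, and near each end it is a straight line with an offset of order $M$. Matching to eq.~(\ref{line}) fixes the offsets:
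\beq
\x(0,t)=\bs s\times\n_1+C_1\n_1,\qquad\x(L,t)=\bs s\times\n_2+C_2\n_2 . \label{bc}
\eeq
The functions $C_i(t)=\mathcal O(M)$ record the gain or loss of string at the ends. They are fixed by the gauge conditions, and we shall not need them.

\subsection{Change over one period}

We integrate the force along characteristics, as is done for gravitational back-reaction on free loops \cite{QS}. The displaced ends are handled in the way ref.~\cite{Xing} handles black hole recoil. The vectors $\bs P=\x'-\dot\x$ and $\bs Q=\x'+\dot\x$ obey
\beq
(\partial_t+\partial_\sigma)\bs P=-\bs f,\qquad(\partial_t-\partial_\sigma)\bs Q=\bs f .
\eeq
At zeroth order $\bs P=\T(\sigma-t)$ and $\bs Q=\T(-\sigma-t)$. During a period $\La$, a given tangent vector $\T(\zeta)$ crosses the string once as $\bs P$ and once as $\bs Q$, and is reflected once at each end.

On the $\bs P$ leg, $\eta$ runs once around the curve with $|\dd\eta|=2\,\dd t$. The $\bs Q$ leg contributes equally, since $\bs f$ is odd under $\zeta\leftrightarrow\eta$. The two legs together change $\T(\zeta)$ by
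\beq
-\int_\zeta^{\zeta+\La}\bs f\,\dd\eta=2M\bs F(\zeta).
\eeq
Here we used eq.~(\ref{f}) and the fact that $\partial_\zeta+\partial_\eta$ is the derivative at fixed $\eta-\zeta$.

At $\sigma=0$ we have $\bs P=\bs Q-2\dot\x$, with $\zeta=-t$ and $\n_1=\T(\zeta)$. At $\sigma=L$ we have $\bs Q=\bs P+2\dot\x$, with $\zeta=L-t$ and $\n_2=-\T(\zeta)$. By eq.~(\ref{bc}), each reflection adds $2(\bs s\times\T+C_i\T)'$.

Adding the contributions and integrating in $\zeta$, we find that in one period the curve is displaced by
\beq
4\,\bs s\times\T+2M\int^\zeta\bs F\,\dd\zeta+2(C_1+C_2)\T .
\eeq
The last term only relabels points. Dividing by $\La$ gives eq.~(\ref{main}). As usual in averaging, the actual string also differs from eq.~(\ref{X}) by oscillating terms of relative order $\epsilon$, which do not accumulate.

\subsection{Horizon friction at arbitrary spin}

Eq.~(\ref{Lnear}) determines the energy balance to one order higher. Its Killing energy current is
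\beq
j^\tau=\mu\left(1-A_r+\tfrac12\Delta_b\n_r^2\right),\qquad j^r=\mu\left(A_\tau-\Sigma\,\n_\tau^2-\Delta_b\,\n_r\cdot\n_\tau\right).
\eeq
On the ergosurface $\dot\n_E=\n_\tau+\dot r_E\n_r$, so the outward flux through it is
\beq
j^r-\dot r_Ej^\tau=\mu\left[\bs s\cdot(\n_E\times\dot\n_E)-2Mr_E\,\dot\n_E^2-\dot r_E+\mathcal O(\epsilon^3)\right]. \label{flux}
\eeq
For rigid rotation at angular velocity $\Omega$ this equals $\mu\Omega\sin^2\theta\,(a-2Mr_E\Omega)$, which agrees with the small-$\Omega$ expansion of the regularity conditions in ref.~\cite{Igata}.

At this accuracy we must fix an additive constant in $L$. We take $\mu L$ to be the energy outside the ergosurface plus $\mu(r_E-M)$ for each end. A stationary string carries energy $\mu\,\dd r$, so this is the energy of the far-zone string continued to its closest approach to $\x=0$. The definition absorbs the term $\dot r_E$.

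It remains to replace $\n_E$ by the asymptotic direction $\n$. By eqs.~(\ref{dA}) and (\ref{ninf}), this adds $-2b\,g_\infty\dot\n^2$ and a total derivative to the bracket in eq.~(\ref{flux}). Up to the time derivative of a quantity of order $M^2/L$, we obtain
\beq
\dot L=\sum_{i=1,2}\left[\bs s\cdot(\n_i\times\dot\n_i)-\beta(\bs s\cdot\n_i)\,\dot\n_i^2\right]+\mathcal O(\epsilon^3), \label{Ldot}
\eeq
where $\beta=2Mr_E+2b\,g_\infty$, that is,
\beq
\beta(b)=2M^2+2\pi Mb\,\coth\frac{\pi b}{\sqrt{M^2-b^2}} . \label{beta}
\eeq

Eq.~(\ref{old}) corresponds to $\beta=4M^2$, a value obtained in ref.~\cite{Xing} for small spin. We see that it holds in the equatorial plane for every spin. Near the pole of a nearly extremal hole, $\beta$ approaches $2(1+\pi)M^2$, which is more than twice as large.

\subsection{Results}

\subsubsection{Conserved quantities}

Consider the functional
\beq
W=\oint\!\!\oint\frac{|\ax'(\zeta)||\ax'(\eta)|-\ax'(\zeta)\cdot\ax'(\eta)}{D}\,\dd\zeta\,\dd\eta .
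\eeq
Varying it and integrating by parts gives $\bs F=-\delta W/\delta\ax$. Since $W$ is invariant under translations, reparametrizations and rotations,
\beq
\oint\bs F\,\dd\zeta=0,\qquad\T\cdot\bs F=0,\qquad\oint\ax\times\bs F\,\dd\zeta=0 .
\eeq
Let $\vv_g$ be the new term in eq.~(\ref{main}), so that $\vv_g'=2M\bs F/\La$. The three identities say that $\vv_g$ keeps the curve closed, preserves arc length, and conserves the angular momentum of the loop. It also conserves $W$, because $\oint\bs F\cdot\vv_g\,\dd\zeta\propto\oint\vv_g'\cdot\vv_g\,\dd\zeta=0$.

The functional $W$ has a sharp lower bound. Let $\bs e=\bs d/D$. Then
\beq
\partial_\eta(\T\cdot\bs e)=\frac{(\T\cdot\bs e)(\Tt\cdot\bs e)-\T\cdot\Tt}{D}.
\eeq
As $\eta$ runs from $\zeta$ to $\zeta+\La$, $\T\cdot\bs e$ goes from $-1$ to $1$. The double integral of the right-hand side is therefore $2\La$. Subtracting it twice from $W$ gives
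\beq
K\equiv W-4\La=\frac12\oint\!\!\oint\frac{|\T+\Tt-2(\Tt\cdot\bs e)\bs e|^2}{D}\,\dd\zeta\,\dd\eta\ \ge\ 0. \label{K}
\eeq
The numerator measures the conformal angle of Doyle and Schramm, familiar from knot energies; see refs.~\cite{OH,OS} for this angle and for related chord integrals.

The numerator vanishes on a circle. Conversely, if $K=0$ then $\partial_\zeta(\bs d/D^2)=-\Tt/D^2$, so inversion about $\ax(\eta)$ maps the curve to a straight line, and the curve is a circle. Thus $K$ measures the departure of the loop from a double-line. For a non-rotating hole it is conserved at leading order.

\subsubsection{Precession of double-lines}

By eq.~(\ref{K}), $\bs F=4\ax''-\delta K/\delta\ax$, and the second term vanishes on a circle. A circle therefore slides along itself at speed $8M/\La$. The double-line remains a solution, with angular velocity
\beq
\Omega=\frac{\pi}{L+4M}\left[1+\mathcal O(\epsilon^2)\right]. \label{Omega}
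\eeq
For an equatorial double-line the drag adds no term of order $a/L$ here. Indeed, time reversal combined with reflection in a plane containing the spin axis maps a solution of eqs.~(\ref{wave}) and (\ref{bc}) to one with the same $L$ and $\Omega$ and the opposite $a$.

For prograde motion with $a>0$, eq.~(\ref{Ldot}) gives $\dot L=2a\Omega-8M^2\Omega^2$, or
\beq
\dot L=\frac{2\pi a}{L}-\frac{8\pi^2M^2}{L^2}-\frac{8\pi Ma}{L^2}+\mathcal O(\epsilon^3).
\eeq
The first two terms are those of refs.~\cite{Xing,Deng}. The third is new, and is $\chi/\pi$ times the friction term.

Now perturb a circle of radius $R=L/\pi$. In cylindrical coordinates adapted to it, with azimuth $u$ and axis $\bs e_3$, write
\beq
\ax=(R+\rho)\,\bs e_r+z\,\bs e_3,\qquad(\rho,z)=\sum_m(\rho_m,z_m)\,e^{imu}. \label{pert}
\eeq
The modes with $|m|\le1$ resize, translate or tilt the circle. For $m\ge2$, appendix A shows that the new term gives
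\beq
\dot\rho_m=\frac{4\pi iM}{L^2}\lambda_m^\parallel\,\rho_m,\qquad\dot z_m=\frac{4\pi iM}{L^2}\lambda_m^\perp\,z_m, \label{freq}
\eeq
where
\beq
\lambda_m^\parallel=\frac{m\kappa_m}{m^2-1},\quad\lambda_m^\perp=\frac{\kappa_m}{m},\quad\kappa_m=(2m^2-1)h_m-m^2,\quad h_m=\sum_{j=1}^m\frac1{2j-1}. \label{kappa}
\eeq
Appendix C recovers eq.~(\ref{Omega}) and all the $\lambda_m^\perp$ from an exact solution in Kerr spacetime, without using the auxiliary curve.

\subsubsection{Comparing with the earlier equation}

Take a slightly elliptical curve that describes a prograde equatorial loop. The drag moves it along its normal, so under eq.~(\ref{old}) its axes stay fixed. Under eq.~(\ref{main}) they turn. Since $\lambda_2^\parallel=32/9$, the angle per period is
\beq
\Delta\Phi=\frac{128\pi}{9}\frac ML . \label{prec}
\eeq
Using $\dot L=2\pi|a|/L$, the angle accumulated while the loop grows from $L_0$ to $L$ is
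\beq
\Phi=\frac{32}{9\chi}\ln\frac{L}{L_0}.
\eeq
This exceeds $2.4$ radians per doubling for every spin, and it does not depend on $L_0/M$. Eq.~(\ref{old}) therefore does not become accurate for long loops on the time scale of their evolution. For $a=0$ the shape changes in a time $\sim L^2/M$, long before the curve-shortening time $\sim L^3/M^2$.

The length can be right even when the shape is wrong. At leading order $\dot L_{\mathsf a}=-(4/\La)\,\bs s\cdot\oint\T\times\T'\dd\zeta$. For an equatorial curve this integral depends only on the orientation, and eq.~(\ref{old}) also has the correct friction coefficient. For a general curve neither statement holds.

This pattern agrees qualitatively with ref.~\cite{Deng}, which found accurate lengths near the equatorial plane at $\chi=0.8$, discrepancies away from that plane, and growing errors in shape. For their loops, with $L\approx150M$, eq.~(\ref{prec}) gives $0.3$ radians per period. They also saw smaller errors at smaller spin. Since $\bs F$ does not depend on the spin, it does not by itself explain that trend.

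\section{Superradiance}\label{sr}

Where $\bs s\cdot\T\neq0$, the drag amplifies short waves of one helicity, and only friction limits the unstable band \cite{Xing}. In eq.~(\ref{old}) a wave packet meets the hole from the same direction in every period, so the gain accumulates. Ref.~\cite{Parm} suggested, for loops in de Sitter space, that a loss of periodicity would weaken this instability.

The field of the hole itself causes such a loss. At large $m$, eq.~(\ref{kappa}) gives $\lambda_m\approx m\ln m$, so a wave packet slips along the curve by about $8M\ln m$ per period. This is the Shapiro delay of the wave.

To find the consequence, we add the new term to the full eq.~(\ref{old}) and study $\vv=\vv_0+\vv_g$. This equation keeps the friction appropriate to small spin, which is the case of interest below, and omits the other terms of order $\epsilon^2$. Circles of any inclination remain circles under it. We measure a perturbation (\ref{pert}) of such an evolving circle by
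\beq
N=\sum_{m\ge2}m(m^2-1)\left(|\rho_m|^2+|z_m|^2\right).
\eeq
Appendix B proves that, for every inclination, every solution of the linearized equation satisfies
\beq
N(t)\le3N(0)\qquad\text{as long as}\qquad L\le\frac{4\pi M}{\chi^2}. \label{bound}
\eeq
It also shows that under eq.~(\ref{old}) alone, a strongly inclined double-line with $L\gg M/\chi$ has perturbations that grow by at least $\exp(\text{const}\cdot\chi L/M)$.

For a slowly rotating hole there is thus a wide range of lengths,
\beq
4\pi M/\chi\ll L\le4\pi M/\chi^2,
\eeq
in which the earlier equation predicts exponentially large amplification, while the corrected one allows a factor of at most $\sqrt3$ in amplitude. The bound makes no statement about longer loops.

\section{Conclusions and discussion}\label{con}

We have derived the leading secular equation for a long loop attached to a Kerr black hole. The derivation confirms the rotational drag of ref.~\cite{Xing} at all subextremal spins and extends the friction coefficient to arbitrary spin and inclination. It also shows that the bulk of the loop cannot be treated as moving in flat space. The field of the hole makes the loop precess at least as fast as the drag deforms it, and it removes the superradiant instability of double-lines in the range (\ref{bound}).

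The auxiliary curve remains an efficient description, since the correction requires only integrals along the curve. It should be included when the curve is used to predict self-intersections, further captures or gravitational waveforms, all of which depend on the shape.

We have not computed the conservative terms of order $\epsilon^2$, which include Lense-Thirring precession. Nor have we determined whether a general loop tends to a double-line. The evidence for that outcome from eq.~(\ref{old}) needs to be reexamined with the new term included.

\subsection*{Appendix A: nearly circular auxiliary curves}

Set $R=1$ and take two points at $u=c+w$ and $\tilde u=c-w$, with $0<w<\pi$. On the circle $D=2\sin w$. The vector in the numerator of eq.~(\ref{K}) is the difference between $\T$ and the reflection of $\Tt$ in the chord, and we need it only to first order.

Its $\bs e_3$ component is
\beq
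\Theta[z]=z'(u)+z'(\tilde u)-\left[z(u)-z(\tilde u)\right]\cot w .
\eeq
In the plane, the two tangents turn by $-\rho'(u)$ and $-\rho'(\tilde u)$, and the chord turns by $-\frac12[\rho(u)-\rho(\tilde u)]\cot w$. The in-plane component therefore has magnitude $|\Theta[\rho]|$.

For a Fourier mode, $\Theta[e^{imu}]=2ie^{imc}\sin w\;Y'(w)$, where $Y=\sin mw/\sin w$. Using $\dd u\,\dd\tilde u=2\,\dd c\,\dd w$ and restoring $R$,
\beq
K=\frac{4\pi}{R}\sum_m\kappa_{|m|}\left(|\rho_m|^2+|z_m|^2\right),\qquad\kappa_m=\int_0^\pi Y'^2\sin w\,\dd w .
\eeq
The function $Y$ obeys $(Y'\sin w)'=(1-m^2)Y\sin w-Y'\cos w$, and $Y^2=m^2$ at both endpoints. Two integrations by parts give
\beq
\kappa_m=\left(m^2-\tfrac12\right)\int_0^\pi Y^2\sin w\,\dd w-m^2 .
\eeq
Since $Y^2\sin w=\sum_{j=1}^m\sin(2j-1)w$, the integral equals $2h_m$. This yields $\kappa_m$ in eq.~(\ref{kappa}).

After the sliding motion is removed, $\vv_g'=-(2M/\La)\,\delta K/\delta\ax$, or
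\beq
\partial_u\vv_g=-\frac{4\pi M}{L^2}\sum_m\kappa_{|m|}\left(\rho_m\bs e_r+z_m\bs e_3\right)e^{imu}.
\eeq
For mode $m$, the components of the left-hand side along $\bs e_r$, $\bs e_u$ and $\bs e_3$ are $imv_r-v_u$, $v_r+imv_u$ and $imv_3$. Solving for $v_r=\dot\rho_m$ and $v_3=\dot z_m$ gives eq.~(\ref{freq}).

We also need the spacing of the frequencies. For $m\ge2$ we have $\lambda_m^\parallel>\lambda_m^\perp$ and
\beq
\lambda_{m+1}^\perp-\lambda_m^\parallel=(h_m-1)\left(2-\frac{2m-1}{m^2-1}\right)+2-\frac1{2m+1}\ \ge\ \frac13+\frac95>2 . \label{gap}
\eeq

\subsection*{Appendix B: stability of an inclined double-line}

In the frame of the circle let $\bs s=M(\chi_1\bs e_1+\chi_3\bs e_3)$. Define $p=4\pi M/L$ and a slow time $y$ by $\dd y=2\pi M\dd t/L^2$. The normal part of $\vv_0+\vv_g$ resizes the circle and rotates its frame with angular velocity $-\chi_1\bs e_2$ per unit $y$. Hence
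\beq
\frac{\dd\ln p}{\dd y}=\chi_3+p,\qquad\frac{\dd\chi_1}{\dd y}=\chi_1\chi_3 . \label{bg}
\eeq

The normals of the perturbed curve are $\bs e_r-\bs e_u\partial_u\rho/R$ and $\bs e_3-\bs e_u\partial_uz/R$. We project the drag on them and subtract the motion of the frame. The result is a term $\chi_1(\cos u-\sin u\,\partial_u)z$ in $\partial_y\rho$ and a term $-\chi_1(\cos u-\sin u\,\partial_u)\rho$ in $\partial_yz$. Including friction and eq.~(\ref{freq}),
\begin{align}
\frac{\dd\rho_m}{\dd y}&=\left[2i\lambda_m^\parallel-p(m^2-1)\right]\rho_m+\frac{\chi_1}2\left[(m+2)z_{m+1}-(m-2)z_{m-1}\right],\\
\frac{\dd z_m}{\dd y}&=\left[2i\lambda_m^\perp-pm^2\right]z_m-\frac{\chi_1}2\left[(m+2)\rho_{m+1}-(m-2)\rho_{m-1}\right].
\end{align}

The modes $m\ge2$ form a closed system, which splits into the chains $(\rho_2,z_3,\rho_4,\dots)$ and $(z_2,\rho_3,z_4,\dots)$. In either chain, let $c_m$ be the amplitude multiplied by $\pm\sqrt{m(m^2-1)}$. With a suitable choice of signs,
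\beq
\frac{\dd c_m}{\dd y}=(i\omega_m-\Gamma_m)c_m+\chi_1\left(k_mc_{m+1}+k_{m-1}c_{m-1}\right),\qquad k_m=\tfrac12\sqrt{(m-1)(m+2)} . \label{chain}
\eeq
From eq.~(\ref{gap}) and the damping rates above,
\beq
\omega_{m+1}-\omega_m\ge4,\qquad\Gamma_m\ge p(m^2-1),\qquad\Gamma_m+\Gamma_{m+1}\ge8pk_m^2 .
\eeq

It suffices to bound $N=\sum|c_m|^2$ for one chain. We have
\beq
\frac{\dd N}{\dd y}=-2\sum\Gamma_m|c_m|^2+4\chi_1\sum k_m\,\text{Re}(\bar c_mc_{m+1}). \label{dN}
\eeq
To cancel the last sum, introduce
\beq
I=\sum\text{Re}\left(B_m\bar c_mc_{m+1}\right),\qquad B_m=\frac{4\chi_1k_m}{\Gamma_m+\Gamma_{m+1}-i(\omega_{m+1}-\omega_m)} .
\eeq
The squared modulus of the denominator is at least $16+64p^2k_m^4\ge64pk_m^2$. Together with eq.~(\ref{bg}), this gives
\beq
|B_m|\le\chi k_m,\qquad|B_m|\le\frac{\chi}{2\sqrt p},\qquad\left|\frac{\dd B_m}{\dd y}\right|\le(2\chi+p)\chi k_m .
\eeq
The hypothesis in eq.~(\ref{bound}) is $\chi^2\le p$, so $|I|\le N/2$.

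In $\dd I/\dd y$, the diagonal terms of eq.~(\ref{chain}) cancel the last sum in eq.~(\ref{dN}). To bound what remains, let $S=\sum(m^2-1)|c_m|^2$ and note that $2(k_m^2+k_{m-1}^2)=m^2-2$. The off-diagonal terms contribute at most
\beq
\chi^2\sum\left[k_m^2\left(|c_m|^2+|c_{m+1}|^2\right)+2k_mk_{m+1}|c_m||c_{m+2}|\right]\le\chi^2S .
\eeq
Since $k_m+k_{m-1}\le\sqrt{m^2-2}\le(m^2-1)/2$, the terms with $\dd B_m/\dd y$ contribute at most $(2\chi+p)\chi S/4$. Therefore
\beq
\frac{\dd(N+I)}{\dd y}\le\left(-2p+\tfrac32\chi^2+\tfrac14\chi p\right)S\le-\tfrac14pS\le0 .
\eeq
As $N/2\le N+I\le3N/2$, eq.~(\ref{bound}) follows.

For eq.~(\ref{old}) we have instead $\omega_m=0$. Start with $\chi_1=\chi$, $p=p_0\ll\chi$ and non-negative $c_m$. The couplings in eq.~(\ref{chain}) are positive, so all $c_m$ stay non-negative. By eq.~(\ref{bg}), $\chi_1$ and $p$ change by less than a factor of two for $y\le1/(4\chi)$. Using $k_m\ge m/2$, on this interval
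\beq
\frac{\dd}{\dd y}\ln(c_m+c_{m+1})\ge\frac{\chi m}{4}-2p_0(m+1)^2 .
\eeq
Choose initial data supported on the modes $m$ and $m+1$, with $m\approx\chi/(16p_0)$. They grow by at least $\exp(\text{const}\cdot\chi/p_0)$, as stated in sec.~\ref{sr}.

\subsection*{Appendix C: check against an exact solution}

Let $\Delta=r^2-2Mr+a^2$, let $r_+$ be the horizon radius, and take $\Omega=a/(r_+^2+a^2)$. In Boyer-Lindquist coordinates the surface $\theta=\pi/2$, $\phi=\Omega t$ is an exact solution, the zero-flux member of the rigidly rotating family \cite{FHD,KIT,Igata}. For $\theta=\pi/2+\vartheta(t,r)$, to second order in $\vartheta$,
\beq
-\gamma=H^2+H^2\Delta\,\vartheta_r^2-\frac{r^4}{\Delta}\vartheta_t^2+V\vartheta^2,
\eeq
where
\beq
H^2=(1-a\Omega)^2-\frac{\Omega^2(r^2-r_+^2)^2}{\Delta},\qquad V=2a\Omega(1-a\Omega)+\frac{\Omega^2(r^2-r_+^2)^2}{\Delta}.
\eeq
The string folds back where $H=0$, so it is a double-line corotating with the hole. The coordinate $\xi$ defined by $\dd\xi=|\dd r|/H$ continues smoothly through the fold. Modes $\vartheta\propto e^{-i\omega t}$ obey
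\beq
\partial_\xi(\Delta\,\partial_\xi\vartheta)+\left(\omega^2r^4/\Delta-V\right)\vartheta=0 . \label{exact}
\eeq

The double-line is long when $M\Omega\ll1$, and then $a\approx4M^2\Omega$. Put $\bar r=r-M$. To first order in $M\Omega$ we have $H^2=1-\Omega^2(\bar r+2M)^2$, so
\beq
\bar r+2M=\Omega^{-1}\sin\left[\Omega(\xi+2M)\right].
\eeq
To the same order the energy is $\mu\,\dd\xi$. The two zeros of $\bar r$ are separated by $L=\pi/\Omega-4M$, which is eq.~(\ref{Omega}).

For $\omega\sim\Omega$, the ingoing condition at the horizon gives $\Delta\,\partial_\xi\vartheta/\vartheta=\mathcal O(M^2\Omega)$ at $r\sim M$. Hence $z=\bar r\vartheta$ satisfies Dirichlet conditions at $\bar r=0$, up to second-order terms. To first order, eq.~(\ref{exact}) becomes
\beq
\partial_\xi^2z+\left[\omega^2+(4\omega^2-2\Omega^2)\frac{M}{\bar r}\right]z=0,\qquad0<\xi<\frac\pi\Omega-4M .
\eeq
In the unperturbed mode $\sin m\Omega\xi$, the mean of $1/\bar r$ is $4\Omega h_m/\pi$. First-order perturbation theory then gives
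\beq
\omega=m\Omega-\frac{4M\Omega^2}{\pi}\,\frac{(2m^2-1)h_m-m^2}{m}=m\Omega-\frac{4\pi M}{L^2}\lambda_m^\perp .
\eeq
This agrees with eq.~(\ref{freq}) for every $m$, whereas eq.~(\ref{old}) gives $\text{Re}\,\omega=m\Omega$.

\begin{thebibliography}{99}
\bibitem{VS} A. Vilenkin and E. P. S. Shellard, \emph{Cosmic Strings and Other Topological Defects} (Cambridge University Press, 2000).
\bibitem{Xing} H. Xing, Y. Levin, A. Gruzinov and A. Vilenkin, Phys. Rev. D \textbf{103}, 083019 (2021), arXiv:2011.00654.
\bibitem{VLG} A. Vilenkin, Y. Levin and A. Gruzinov, JCAP \textbf{11}, 008 (2018), arXiv:1808.00670.
\bibitem{FSZH} V. P. Frolov, V. Skarzhinsky, A. Zelnikov and O. Heinrich, Phys. Lett. B \textbf{224}, 255 (1989).
\bibitem{FHL} V. P. Frolov, S. Hendy and A. L. Larsen, Phys. Rev. D \textbf{54}, 5093 (1996), arXiv:hep-th/9510231.
\bibitem{FHD} V. P. Frolov, S. Hendy and J.-P. De Villiers, Class. Quant. Grav. \textbf{14}, 1099 (1997).
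\bibitem{KIT} S. Kinoshita, T. Igata and K. Tanabe, Phys. Rev. D \textbf{94}, 124039 (2016), arXiv:1610.08006.
\bibitem{Igata} T. Igata, H. Ishihara, M. Tsuchiya and C.-M. Yoo, Phys. Rev. D \textbf{98}, 064021 (2018), arXiv:1806.09837.
\bibitem{YT} H. Yoshino and K. Tanaka, arXiv:2604.20656.
\bibitem{Deng} H. Deng, A. Gruzinov, Y. Levin and A. Vilenkin, arXiv:2303.02726.
\bibitem{DF} J.-P. De Villiers and V. P. Frolov, arXiv:gr-qc/9804087.
\bibitem{QS} J. M. Quashnock and D. N. Spergel, Phys. Rev. D \textbf{42}, 2505 (1990).
\bibitem{OH} J. O'Hara, Geom. Topol. Monogr. \textbf{13}, 421 (2008).
\bibitem{OS} J. O'Hara and G. Solanes, arXiv:1010.3764.
\bibitem{Parm} K. Parmentier, arXiv:2102.10805.
\end{thebibliography}

\end{document}
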